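\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\id}{id}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rlp}[1]{{#1}^{\boxslash}}
\newcommand{\cof}[1]{{#1}\textup{-cof}}
\newcommand{\cell}[1]{{#1}\textup{-cell}}

\title[A direct proof of the Drummond-Cole--Hackney criterion]
{A direct proof of the Drummond-Cole--Hackney criterion
for right-induced model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F:\N\to\M$ be a functor from a bicomplete category to a cofibrantly
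generated model category, with left adjoint $L$ and right adjoint $R$.
Drummond-Cole and Hackney showed that $\N$ carries the right-induced model
structure when $(FL,FR)$ is a Quillen adjunction. We prove their theorem
directly from the axioms, with no transfer or recognition theorem and no
analysis of cell complexes in $\N$. Acyclicity comes from transposing one
lifting problem, and the factorizations come from pushing out those of $\M$
along the counit.
\end{abstract}

\maketitle

\section{Introduction}

Consider a model category $\M$ and a functor $F:\N\to\M$. One would like to
make $\N$ a model category by testing weak equivalences and fibrations after
applying $F$. Drummond-Cole and Hackney~\cite[Theorem~2.3]{DCH} proved that
this works if $\M$ is cofibrantly generated, $\N$ is bicomplete, and $F$ lies
in an adjoint string $L\dashv F\dashv R$ for which $(FL,FR)$ is Quillen. See
\cite{HR,AM} for later uses of this criterion.

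Their proof is the only one we know in this generality. It follows relative
cell complexes through $F$ in order to check the hypotheses of Kan's transfer
theorem \cite[Theorem~11.3.2]{Hir}. That theorem rests in turn on the
recognition theorem \cite[Theorem~11.3.1]{Hir} and the small object argument
in $\N$. With the model structure in hand, a separate argument shows that $F$
is left Quillen.

We start from this last conclusion. It is a statement about lifting
properties, so it makes sense before any model structure has been built, and
it follows from the hypothesis by transposition (Lemma~\ref{lem:transpose}).
It gives acyclicity at once, and it reduces smallness in $\N$ to smallness in
$\M$. To factor a map of $\N$, we factor its image in $\M$, push the first
factor out along the counit, and repeat (Lemma~\ref{lem:factor}). The retract
argument then finishes the proof of the full theorem, including cofibrant
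generation and both Quillen adjunctions (Theorem~\ref{thm:main}). Like the
original proof, ours uses a textbook fact about smallness in $\M$ alone. We
prove that fact in Appendix~\ref{app}, so that the only theorem quoted on the
way to Theorem~\ref{thm:main} is the small object argument in $\M$.

Both steps have precedents. The transposition is used after the construction
of the model structure in \cite{DCH} and, for enriched diagrams, by
Shulman~\cite{Shu}. It is used to check acyclicity for diagrams in accessible
model categories by Hess, K\k{e}dziorek, Riehl, and Shipley
\cite[Theorem~3.4.1]{HKRS} and by Moser~\cite[\S4]{Mos}. There the
factorizations come from the theory of locally presentable categories, which
is not available here. Our iteration is a relative of Quillen's small object
argument in which one map is attached at each stage, and it follows the pattern
isolated by Chorny~\cite[Theorem~1.1]{Cho}. Positselski~\cite{Pos} lifts
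complete cotorsion pairs along ring maps in a similar spirit.

Section~\ref{sec:further} is not needed for the proof. It records that the
transposition also applies to left-induced structures, which is a question
raised in \cite[Remark~2.5]{DCH}. It also shows by example that the criterion
fails for general model categories, so the appeal to smallness cannot be
replaced by a purely formal argument.

\section{Adjoint strings, lifting properties, and factorizations}

For a set of maps $K$ in a cocomplete category, $\rlp{K}$ denotes the maps
with the right lifting property against $K$, and $\cof{K}$ denotes the maps
with the left lifting property against $\rlp{K}$. Both classes are closed under
retracts. The class $\cof{K}$ is also closed under pushouts and transfinite
composites, so it contains the class $\cell{K}$ of transfinite composites of
pushouts of maps in $K$.

A \emph{$\lambda$-sequence in} a class of maps $\mathcal{D}$ is a diagram
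$(Z_\beta)_{\beta<\lambda}$ which is continuous at limit ordinals and has each
$Z_\beta\to Z_{\beta+1}$ in $\mathcal{D}$. An object $a$ is \emph{small
relative to} $\mathcal{D}$ if, for every sufficiently large regular cardinal
$\lambda$, the functor $\hom(a,-)$ preserves the colimits of all
$\lambda$-sequences in $\mathcal{D}$.

\begin{definition}
A \emph{cofibrantly generated} model category $(\M,\W,I,J)$ has weak
equivalences $\W$, acyclic fibrations $\rlp{I}$, and fibrations $\rlp{J}$,
where $I$ and $J$ are sets of maps whose domains are small relative to
$\cell{I}$ and $\cell{J}$, respectively. A model structure on $\N$ is
\emph{right-induced} along $F:\N\to\M$ if its weak equivalences and fibrations
are the preimages under $F$ of those of $\M$.
\end{definition}

The smallness clause belongs to the standard definition \cite{Hir,Hov} and is
used in the proof in \cite{DCH}. We assume it for $\M$ and will prove it for
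$\N$.

For the rest of this section, $(\M,\W,I,J)$ is a cofibrantly generated model
category, $\N$ is bicomplete, and $F:\N\to\M$ has adjoints $L\dashv F\dashv R$
with $(FL,FR)$ Quillen. The letter $K$ stands for either $I$ or $J$. Thus $FR$
preserves $\rlp{K}$, and every map of $\M$ factors as a map in $\cof{K}$
followed by a map in $\rlp{K}$. Here is the textbook fact mentioned in the
introduction; see Appendix~\ref{app} for its proof.

\begin{lemma}\label{lem:small}
The domains of the maps in $K$ are small relative to $\cof{K}$.
\end{lemma}

The Quillen hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:transpose}
We have
\[
\rlp{(LK)}=F^{-1}(\rlp{K}),\qquad
L(\cof{K})\subseteq\cof{LK},\qquad
F(\cof{LK})\subseteq\cof{K}.
\]
\end{lemma}

\begin{proof}
A map $Li$ lifts against $p$ exactly when $i$ lifts against $Fp$. This gives
the first two assertions. For the third, let $j\in\cof{LK}$ and $q\in\rlp{K}$.
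Since $FRq\in\rlp{K}$, we have $Rq\in\rlp{(LK)}$. So $j$ lifts against $Rq$,
which means that $Fj$ lifts against $q$.
\end{proof}

\begin{lemma}\label{lem:factor}
Every map $X\to Y$ of $\N$ factors as a map in $\cof{LK}$ followed by a map in
$\rlp{(LK)}$.
\end{lemma}

\begin{proof}
Fix an infinite regular cardinal $\lambda$ which is sufficiently large, in the
sense of Lemma~\ref{lem:small}, for all domains of maps in $K$. We define
objects $X_\beta$ over $Y$ for $\beta\le\lambda$, starting from $X_0=X$ and
taking colimits at limit ordinals. Given $X_\beta\to Y$, factor its image in
$\M$ as
\[
FX_\beta\xrightarrow{\;i_\beta\;}A_\beta\xrightarrow{\;q_\beta\;}FY,
\qquad i_\beta\in\cof{K},\quad q_\beta\in\rlp{K}.
\]
Regard $LA_\beta$ as an object over $Y$ by the adjunct of $q_\beta$, and form
the following pushout over $Y$, where $\varepsilon$ is the counit.
\[
\begin{tikzcd}
LFX_\beta \ar[r,"\varepsilon"] \ar[d,"Li_\beta"'] & X_\beta \ar[d]\\
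LA_\beta \ar[r] & X_{\beta+1}
\end{tikzcd}
\]
By Lemma~\ref{lem:transpose}, each $X_\beta\to X_{\beta+1}$ lies in
$\cof{LK}$. Hence so does $X\to X_\lambda$.

It remains to see that $FX_\lambda\to FY$ lies in $\rlp{K}$. Since $F$
preserves colimits and sends $\cof{LK}$ into $\cof{K}$, the objects $FX_\beta$
form a $\lambda$-sequence in $\cof{K}$ with colimit $FX_\lambda$. So in a
lifting problem from a map $k:a\to b$ of $K$ to $FX_\lambda\to FY$, the top map
factors through some $FX_\beta$ with $\beta<\lambda$. Transposing the square
above shows that $FX_\beta\to FX_{\beta+1}$ factors through $A_\beta$ over
$FY$. The lifting problem therefore has the following form.
\[
\begin{tikzcd}
a \ar[r] \ar[d,"k"'] & A_\beta \ar[r] \ar[d,"q_\beta"] & FX_\lambda \ar[d]\\
b \ar[r] \ar[ur,dashed] & FY \ar[r,equal] & FY
\end{tikzcd}
\]
The dashed arrow exists because $q_\beta\in\rlp{K}$, and its composite with
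$A_\beta\to FX_\lambda$ is the required lift.
\end{proof}

These factorizations are functorial if those of $\M$ are. So it does not matter
whether functoriality is included in the definition of a model category.

\begin{theorem}[Drummond-Cole--Hackney]\label{thm:main}
Let $F:\N\to\M$ be a functor from a bicomplete category to a cofibrantly
generated model category $(\M,\W,I,J)$. Assume that there are adjunctions
$L\dashv F\dashv R$ and that $(FL,FR)$ is Quillen. Then
$(\N,F^{-1}\W,LI,LJ)$ is a cofibrantly generated model category, right-induced
along $F$, and the adjunctions $(L,F)$ and $(F,R)$ are Quillen.
\end{theorem}

\begin{proof}
Define the weak equivalences and fibrations of $\N$ as preimages under $F$, and
let $\cof{LI}$ be the cofibrations. The retract and two-out-of-three axioms are
immediate. By Lemma~\ref{lem:transpose}, the fibrations are $\rlp{(LJ)}$ and
the acyclic fibrations are $\rlp{(LI)}$. Given Lemma~\ref{lem:factor}, the
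lifting and factorization axioms will follow once we know that $\cof{LJ}$ is
the class of acyclic cofibrations.

A map $j\in\cof{LJ}$ lifts against all fibrations, so it is a cofibration. It
is a weak equivalence because $Fj\in\cof{J}\subseteq\W$. Conversely, factor an
acyclic cofibration as $f=pj$ with $j\in\cof{LJ}$ and $p$ a fibration. By
two-out-of-three $p$ is acyclic, so $f$ lifts against $p$. The lift exhibits
$f$ as a retract of $j$, whence $f\in\cof{LJ}$.

Thus $\N$ is a model category. The functor $F$ is right Quillen by definition
and left Quillen by Lemma~\ref{lem:transpose}. Finally, let $a$ be the domain
of a map in $K$. We have $\N(La,-)\cong\M(a,F(-))$, and $F$ preserves colimits
and sends $\cof{LK}$ into $\cof{K}$. By Lemma~\ref{lem:small}, $La$ is small
relative to $\cof{LK}$, and in particular relative to $\cell{LK}$.
\end{proof}

\begin{remark}
The smallness of $La$ was proved without Lemma~\ref{lem:factor}. A reader
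willing to quote the small object argument in $\N$ may therefore skip that
lemma. Beyond textbook facts about smallness, the proof then consists of
Lemma~\ref{lem:transpose} and the retract argument.
\end{remark}

\section{Left-induced structures and the role of smallness}\label{sec:further}

\subsection*{Left-induced model structures}
A model structure on $\N$ is \emph{left-induced} along $F$ if its weak
equivalences and cofibrations are the preimages of those of $\M$. As
\cite[Remark~2.5]{DCH} explains, an argument by cell complexes does not carry
over to this setting. The transposition does, provided that the factorizations
are supplied from elsewhere.

A model category is \emph{accessible} if it is locally presentable and its
factorizations can be given by accessible functors. We use the following result
of \cite{HKRS} and \cite[Corollary~2.7]{GKR}. Let $F$ be a left adjoint from a
locally presentable category $\N$ to an accessible model category $\M$ with
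cofibrations $\mathcal{C}$ and weak equivalences $\W$. Then the left-induced
structure exists if and only if
$\rlp{(F^{-1}\mathcal{C})}\subseteq F^{-1}\W$.

\begin{proposition}
Let $F:\N\to\M$ be a functor from a locally presentable category to an
accessible model category, with adjoints $L\dashv F\dashv R$. If $FL$ preserves
cofibrations, then $\N$ admits the left-induced model structure.
\end{proposition}

\begin{proof}
Let $p\in\rlp{(F^{-1}\mathcal{C})}$. For $i\in\mathcal{C}$ we have
$Li\in F^{-1}\mathcal{C}$, so $Li$ lifts against $p$, and $i$ lifts against
$Fp$. Hence $Fp$ is an acyclic fibration.
\end{proof}

This is the argument that Moser~\cite[\S4]{Mos} gives for enriched diagrams.
Stated for adjoint strings, it shows that the homotopy idempotency hypothesis
in the existence theorem of Hackney and Rovelli \cite[Theorem~1.9]{HR} can be
omitted.

\subsection*{A base which is not cofibrantly generated}
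One might hope to obtain the factorizations of Lemma~\ref{lem:factor} from the
adjunctions and the model category axioms alone. This is impossible. It is
folklore that projective model structures on diagram categories need not exist,
and we give an example for lack of a reference.

Let $\M$ be the category of sets equipped with an arbitrary relation
$A\vdash x$ between subsets and elements. A morphism is a function $f$ such
that $A\vdash x$ implies $f(A)\vdash f(x)$. Limits and colimits are formed in
sets, with the largest and the smallest relation, respectively, for which the
structure maps are morphisms. Call an object \emph{complete} if it can be
ordered as a complete lattice in such a way that $A\vdash\sup A$ for all $A$.

For an object $X$, let $PX$ be its power set and let $\eta:X\to PX$ be the
singleton map. Give $PX$ the relations $\mathcal{A}\vdash\bigcup\mathcal{A}$
for $\mathcal{A}\subseteq PX$, together with $\eta(A)\vdash\eta(x)$ whenever
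$A\vdash x$. Then $PX$ is complete, and any morphism $g$ from $X$ to a complete
object extends along $\eta$ by $A\mapsto\sup g(A)$.

We now apply the usual construction of a weak factorization system from enough
injectives (compare \cite{AHRT}). The cofibrations are the maps along which all
morphisms to complete objects extend, and the fibrations are the maps with the
right lifting property against them. Any $f:X\to Y$ factors as the cofibration
$(\eta,f):X\to PX\times Y$ followed by the projection, which is a fibration.
Declaring every map a weak equivalence makes $\M$ a model category.

\begin{proposition}
Let $\N$ be the category of objects of this $\M$ equipped with an endomorphism.
The forgetful functor $F:\N\to\M$ has adjoints $L\dashv F\dashv R$ with
$(FL,FR)$ Quillen, but $\N$ has no right-induced model structure.
\end{proposition}

\begin{proof}
The adjoints are Kan extensions, and $FL=\coprod_{n\ge0}(-)$ preserves
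cofibrations. Suppose that the right-induced structure exists, and choose
$Z\in\N$ cofibrant and fibrant. Every map is a weak equivalence, so $Z$ maps to
every fibrant object. Moreover $\eta:FZ\to PFZ$ has a retraction $\rho$, so
every subset $B$ of $Z$ is related to some element, namely $\rho(B)$.

Take an uncountable cardinal $\kappa>|Z|$. On the set $E$ of ordinals
$\alpha\le\kappa$, put
\[
e(\alpha)=\min(\alpha+1,\kappa),\qquad
A\vdash\alpha\iff\sup A\le\alpha<(\sup A)+\omega.
\]
Then $E$ is complete, and $e$ is a morphism because $A\vdash\alpha$ implies
\[
\sup e(A)\le e(\alpha)<(\sup A)+\omega\le(\sup e(A))+\omega.
\]
So there is a map $Z\to(E,e)$. Its image $S$ is closed under $e$, and every
subset of $S$ is related to an element of $S$. We claim that $S$ meets the
interval $[\omega\gamma,\omega\gamma+\omega)$ for every $\gamma<\kappa$. If $S$
meets all earlier intervals, then closure under $e$ shows that
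$\{\alpha\in S:\alpha<\omega\gamma\}$ has supremum $\omega\gamma$. An element
of $S$ related to this subset lies in the required interval. The claim follows
by induction, and it contradicts $|Z|<\kappa$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:small}}\label{app}

The lemma is \cite[Theorem~10.5.27]{Hir}, and the argument below is the
standard one; see also \cite[Proposition~2.1.16]{Hov}. It uses the small object
argument \cite[Proposition~10.5.16]{Hir}: if $K$ is a set of maps in a
cocomplete category whose domains are small relative to $\cell{K}$, then every
map factors as a map in $\cell{K}$ followed by a map in $\rlp{K}$.

We show that every $\lambda$-sequence $Z$ in $\cof{K}$ is a retract of a
$\lambda$-sequence $C$ in $\cell{K}$, by constructing $s:Z\to C$ and $r:C\to Z$
with $rs=\id$. Start with $C_0=Z_0$ and $r_0=s_0=\id$, and take colimits at
limit ordinals. Given stage $\beta$, factor the composite
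$C_\beta\to Z_\beta\to Z_{\beta+1}$ as a map $c:C_\beta\to C_{\beta+1}$ in
$\cell{K}$ followed by a map $r_{\beta+1}$ in $\rlp{K}$. The square
\[
\begin{tikzcd}[column sep=large]
Z_\beta \ar[r,"c s_\beta"] \ar[d] & C_{\beta+1} \ar[d,"r_{\beta+1}"]\\
Z_{\beta+1} \ar[r,equal] \ar[ur,dashed] & Z_{\beta+1}
\end{tikzcd}
\]
commutes because $r_\beta s_\beta=\id$, and we let $s_{\beta+1}$ be a lift.

Now let $a$ be the domain of a map in $K$. The comparison map
\[
\colim_{\beta<\lambda}\M(a,Z_\beta)\longrightarrow
\M\Bigl(a,\colim_{\beta<\lambda}Z_\beta\Bigr)
\]
is a retract of the corresponding map for $C$. The latter is a bijection for
all regular $\lambda$ above a bound depending only on $a$, and a retract of a
bijection is a bijection. \qed

\end{document}
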